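\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sv}{\mathbb{S}}
\newcommand{\ns}{\nabla^{s}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[2][]{\|#2\|_{#1}}
\newcommand{\inner}[3][]{\langle #2,#3\rangle_{#1}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
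\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[FPSI beyond contact and without second gradients]{Fluid-poroelastic structure interaction beyond contact and without second gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a poroelastic solid with inertia and large deformations that is coupled to an incompressible Navier--Stokes fluid. Weak solutions were known to exist up to the first contact, for stored energies containing a second gradient. We show that they exist for all times, with a frictionless contact force. We then remove the second gradient. Global weak solutions, in spatial coordinates, exist for a simple Kelvin--Voigt material with non-convex stored energy, provided that its frame-indifferent viscosity stiffens superexponentially beyond an arbitrarily large strain rate.
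\end{abstract}

\maketitle

\section{Introduction}

Soft tissues, filters and textiles are porous solids that may deform strongly while a fluid flows around and through them. A model of this \emph{fluid-poroelastic structure interaction (FPSI)} has to allow for a non-convex stored energy, and it has to keep the solid from penetrating itself or its container. The main results of this paper are two global existence theorems for such a model, for data of arbitrary size.

The model is due to Bene\v{s}ov\'a, Kampschulte and Schwarzacher \cite{BKS}. A Kelvin--Voigt solid is coupled by drag to a Navier--Stokes fluid that fills the whole container. Using the two-scale minimizing movements of \cite{BKS2}, they construct weak solutions under two restrictions. The solution stops at the \emph{first contact}, and the stored energy must contain a \emph{second gradient} of the deformation. They single out the latter as out of reach of the available methods. We address both restrictions.

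For second-gradient solids, self-contact was studied in statics in \cite{PH,Pal} and in the quasistatic case in \cite{KR}. \v{C}e\v{s}\'{\i}k, Gravina and Kampschulte \cite{CGK1,CGK2} obtained global solutions with inertia and a contact force. They have no fluid, and they assume that the clamped part of the solid touches neither itself nor the wall. Kampschulte, Muha and Trifunovi\'c \cite{KMT} treat an impermeable second-gradient solid in a compressible fluid past contact, with a defect measure. Our first result, Theorem~\ref{thm:contact}, continues the solutions of \cite{BKS} through all contacts, with an arbitrary clamped part. Its notion of contact force is modeled on \cite{CGK2}, but the construction is different.

Much less is known for \emph{simple} materials, whose stress depends only on $\nabla\eta$ and $\partial_t\nabla\eta$. Global weak solutions exist for viscosities that violate frame indifference \cite{FD}. In the frame-indifferent case there are measure-valued solutions \cite{Dem} and local smooth ones \cite{LMu}. The existence of global weak solutions is a long-standing problem even without a fluid; see \cite{Ball,MR} and, recently, \cite[Section 2.1]{BKK}. Our second result, Theorem~\ref{thm:simple}, gives such solutions, with no higher gradient in either the energy or the dissipation and with no convexity assumption on the energy. The price is a viscosity that stiffens at high strain rates, as in Mamontov's work on compressible fluids \cite{Mam}. To our knowledge this is the first global existence theorem for large data and a frame-indifferent simple Kelvin--Voigt solid in several dimensions in which the solutions are not measure-valued. The case of a purely quadratic dissipation remains open.

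Section~\ref{sec:model} contains the model and the results, and Section~\ref{sec:strategy} explains the strategy. The two theorems are proved in Sections~\ref{sec:contact} and~\ref{sec:simple}.

\section{Modeling and main results}\label{sec:model}

Let $n\ge2$ and let $Q,\Omega\subset\R^n$ be bounded Lipschitz domains, the reference configuration and the container. The solid is clamped on a closed, possibly empty, set $P\subset\overline Q$, where it takes the values $\gamma$. Regular deformations belong to
\[
\A:=\{\eta\in C^1(\overline Q;\R^n):\ \det\nabla\eta>0\text{ on }\overline Q,\ \eta|_P=\gamma,\ \eta\text{ maps $Q$ injectively into }\Omega\}.
\]
For such maps injectivity on $Q$ is equivalent to the Ciarlet--Ne\v{c}as condition used in \cite{BKS}. We write $F=\nabla\eta$ and $J=\det F$. Further, $\ns$ is the symmetric gradient, $\inner[U]{\cdot}{\cdot}$ and $\norm[U]{\cdot}$ refer to $L^2(U)$, and $h\circ\eta$ means $h(t,\eta(t,x))$. The densities $\rho_s,\rho_f$ and the viscosity $\nu$ are positive constants. Throughout, the data are
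\[
\eta_0\in\A,\quad b\in L^2(Q;\R^n),\quad v_0\in L^2_\sigma(\Omega),\quad f\in L^2_{\rm loc}([0,\infty);L^2(\Omega;\R^n)),
\]
where the initial solid velocity $b$ vanishes a.e.\ on $P$.

The fluid velocity $v$ is defined on all of $\Omega$ and extended by zero. It is coupled to the solid by the drag
\[
g:=K(F)(\partial_t\eta-v\circ\eta),
\]
where $K$ is a locally Lipschitz map from $GL_+(n)$ into the positive semi-definite symmetric matrices. We say that $v$ \emph{solves the fluid equation} if $v\in C_w([0,T];L^2_\sigma(\Omega))\cap L^2(0,T;W^{1,2}_0(\Omega))$ for all $T$ and
\begin{equation}\label{eq:fluid}
\int_0^\infty-\rho_f\inner[\Omega]{v}{\partial_t\xi+v\cdot\nabla\xi}+\nu\inner[\Omega]{\ns v}{\ns\xi}-\inner[Q]{g}{\xi\circ\eta}-\inner[\Omega]{f}{\xi}\,dt=\rho_f\inner[\Omega]{v_0}{\xi(0)}
\end{equation}
for all divergence-free $\xi\in C_c^\infty([0,\infty)\times\Omega;\R^n)$. For a stored energy $E$ and a rate of dissipation $\mathfrak D$ in the solid, the \emph{energy inequality} reads
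\begin{multline}\label{eq:energy}
E(\eta(t))+\frac{\rho_s}2\norm[Q]{\partial_t\eta(t)}^2+\frac{\rho_f}2\norm[\Omega]{v(t)}^2+\int_0^t\mathfrak D+\nu\norm[\Omega]{\ns v}^2+\inner[Q]{g}{\partial_t\eta-v\circ\eta}\,ds\\
\le E(\eta_0)+\frac{\rho_s}2\norm[Q]{b}^2+\frac{\rho_f}2\norm[\Omega]{v_0}^2+\int_0^t\inner[\Omega]{f}{v}\,ds.
\end{multline}

\subsection*{Second-gradient materials}
The constitutive functions of \cite{BKS} are
\begin{gather}
W(F)=\tfrac18|F^TF-I|_{\mathcal C}^2+(\det F)^{-a},\label{eq:W}\\
E(\eta)=\int_QW(\nabla\eta)+\tfrac1q|\nabla^2\eta|^q\,dx,\qquad R(\eta,w)=\int_Q|\nabla w^T\nabla\eta+\nabla\eta^T\nabla w|^2dx.\label{eq:ER}
\end{gather}
Here $|\cdot|_{\mathcal C}^2$ is a positive definite quadratic form, and $E=\infty$ unless $J>0$ a.e. Let $\D$ be the space of $\phi\in C_c^\infty([0,\infty)\times\overline Q;\R^n)$ that vanish on $P$. For $\phi\in\D$ put
\[
\LL(\phi):=\int_0^\infty-\rho_s\inner[Q]{\partial_t\eta}{\partial_t\phi}+\inner{DE(\eta)+D_2R(\eta,\partial_t\eta)}{\phi}+\inner[Q]{g}{\phi}\,dt-\rho_s\inner[Q]{b}{\phi(0)}.
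\]
Without contact the momentum balance of the solid is $\LL=0$. With contact, only some variations are allowed.

\begin{definition}\label{def:adm}
A field $\phi\in\D$ is \emph{admissible} for $\eta$ if there is $\delta>0$ such that, for all $t$,
\begin{equation}\label{eq:adm}
\zeta+s\phi(t)\in\A\quad\text{whenever }\zeta\in\A,\ \norm[C^1]{\zeta-\eta(t)}<\delta,\ 0\le s\le\delta .
\end{equation}
\end{definition}

To describe the contact force we need inward directions. For a Lipschitz domain $U$ and $x\in\overline U$, let $\I_U(x)$ be the set of $w\in\R^n$ for which there is $\delta>0$ with
\[
x'+sw'\in U\quad\text{for all }x'\in\overline U\cap B_\delta(x),\ w'\in B_\delta(w),\ 0<s<\delta.
\]
This is a nonempty open convex cone, the interior of Clarke's tangent cone. Its graph is relatively open in $\overline U\times\R^n$. We put $\I_\eta(t,x):=F(t,x)\I_Q(x)$. The \emph{contact set} $\Gamma$ is the disjoint union of the following two sets, on which we also define a jump $[\phi]$ and a cone $\I(z)$ of separating directions.
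\begin{itemize}
\item Self-contacts $z=(t,x,x')$ with $x\ne x'$, $\eta(t,x)=\eta(t,x')$ and $\{x,x'\}\not\subset P$. Here $[\phi](z):=\phi(t,x)-\phi(t,x')$ and $\I(z):=\I_\eta(t,x)-\I_\eta(t,x')$.
\item Wall contacts $z=(t,x)$ with $\eta(t,x)\in\partial\Omega$ and $x\notin P$. Here $[\phi](z):=\phi(t,x)$ and $\I(z):=\I_\eta(t,x)+\I_\Omega(\eta(t,x))$.
\end{itemize}
Contacts that involve only points of $P$ are \emph{permanent} and are left out of $\Gamma$. Let $P_0\subset P$ be the set of points taking part in them. Let $\D_0$ consist of those $\phi\in\D$ that vanish for all $x$ in a neighborhood of $P_0$.

\begin{theorem}[Existence beyond contact]\label{thm:contact}
Let $E,R$ be given by \eqref{eq:W}--\eqref{eq:ER} with $q>n$ and $a\ge\frac{qn}{q-n}$, and let $\eta_0\in\A\cap W^{2,q}(Q)$. There is a pair $(\eta,v)$, defined for all $t\ge0$, with $\eta(t)\in\A$, $\eta(0)=\eta_0$, $\partial_t\eta(0)=b$ and
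\begin{gather*}
\eta\in C([0,T];C^1(\overline Q))\cap L^\infty(0,T;W^{2,q}(Q))\cap W^{1,2}(0,T;W^{1,2}(Q)),\\
\partial_t\eta\in C_w([0,T];L^2(Q))
\end{gather*}
for every $T$, such that the following hold.
\begin{enumerate}
\item[(i)] $v$ solves the fluid equation, and \eqref{eq:energy} holds for all $t$ with $\mathfrak D=2R(\eta,\partial_t\eta)$.
\item[(ii)] $\LL(\phi)\ge0$ for every admissible $\phi\in\D$.
\item[(iii)] There are a Radon measure $\sigma\ge0$ on $\Gamma$ and a Borel field $\mathbf n$ of unit vectors, with $\mathbf n(z)\cdot w\ge0$ for $\sigma$-a.e.\ $z$ and all $w\in\I(z)$, such that
\[
\LL(\phi)=\int_\Gamma\mathbf n\cdot[\phi]\,d\sigma\qquad\text{for all }\phi\in\D_0 .
\]
\end{enumerate}
\end{theorem}

By (iii), two touching points receive equal and opposite forces, each along an inner normal in the sense of Clarke. If $P_0=\emptyset$, as is assumed in \cite{CGK2}, then $\D_0=\D$ and $\sigma$ is finite on bounded time intervals.

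\begin{remark}[Comparison with \cite{BKS}]
The proof in \cite{BKS} uses the absence of contact in the form that $\eta(t)$ is an interior point of $\A$ among the $C^1$ maps equal to $\gamma$ on $P$. On a time interval where this holds, every test function is admissible. Then (ii) gives $\LL=0$, and $(\eta,v)$ is a weak solution in the class defined there. The statement in the preprint of \cite{BKS} also lists strong continuity of $\eta$ in $W^{2,q}$ and $v\in W^{1,2}((0,T)\times\Omega)$. We claim neither; the latter is impossible for general $v_0\in L^2$.
\end{remark}

\subsection*{Simple materials}
Now let $E(\eta)=\int_QW(\nabla\eta)\,dx$ and put $N(F):=|F|^2+|F^{-1}|^2$. We assume that $W\in C^2(GL_+(n))$ is nonnegative and frame indifferent, and that
\begin{equation}\label{eq:growth}
|DW(F)|+|K(F)|\le CN(F)^{m_0}\qquad\text{for some }m_0.
\end{equation}
This covers \eqref{eq:W} for \emph{every} $a>0$. Let $D$ be the strain rate, that is, the symmetric part of $L:=\partial_tF\,F^{-1}$. With $\mathsf C=F^TF$ we have $4|D|^2=\tr((\mathsf C^{-1}\partial_t\mathsf C)^2)$, so $|D|$ is frame indifferent. As dissipation potential we take $R(\eta,\partial_t\eta)+\int_Q\Psi(|D|)J\,dx$, where
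\begin{equation}\label{eq:Psi}
\Psi\in C^2([0,\infty))\text{ is convex},\quad\Psi(0)=\Psi'(0)=0,\quad\lim_{s\to\infty}e^{-ps}\Psi(s)=\infty\ \text{ for all }p.
\end{equation}
An example is $\Psi(s)=\exp((s-s_0)_+^3)-1$ with any $s_0\ge0$. It leaves the viscous law of \cite{BKS} unchanged at all strain rates up to $s_0$. The Cauchy stress is the symmetric matrix $\TT(F,D)=\TT_0(F,D)+\Sv(D)$, where
\[
\TT_0(F,D):=J^{-1}\big(DW(F)F^T+8FF^TDFF^T\big),\qquad\Sv(D):=\Psi'(|D|)\frac D{|D|}.
\]

\begin{theorem}[Existence without second gradients]\label{thm:simple}
Assume \eqref{eq:growth}, \eqref{eq:Psi} and $P\subset\partial Q$, and put $\Omega':=\Omega\setminus\gamma(P)$. There is a pair $(\eta,v)$, defined for all $t\ge0$, with the following properties for all $T,p<\infty$ and $Q'\Subset Q$.
\begin{enumerate}
\item[(i)] $\eta\in C([0,T]\times\overline Q)$, $\eta(0)=\eta_0$, $\eta(t)|_P=\gamma$, and $\eta(t)$ maps $Q$ homeomorphically onto an open subset of $\Omega'$. Moreover $J>0$ a.e.\ and
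\begin{gather*}
F,F^{-1}\in L^\infty(0,T;L^p(Q)),\qquad\partial_t\eta\in L^p((0,T)\times Q),\\
\partial_tF\in L^p((0,T)\times Q'),\qquad J\,\TT(F,D)\in L^1((0,T)\times Q).
\end{gather*}
\item[(ii)] $v$ solves the fluid equation, and \eqref{eq:energy} holds for a.e.\ $t$ with the dissipation rate $\mathfrak D=2R(\eta,\partial_t\eta)+\int_QJ\,\Sv(D):D\,dx$.
\item[(iii)] For all $\psi\in C_c^\infty([0,\infty)\times\Omega';\R^n)$,
\begin{multline}\label{eq:simple}
\int_0^\infty\!\!\int_Q-\rho_s\partial_t\eta\cdot\partial_t(\psi\circ\eta)+J\,\TT(F,D):(\nabla\psi)\circ\eta+g\cdot\psi\circ\eta\,dx\,dt\\
=\rho_s\inner[Q]{b}{\psi(0)\circ\eta_0}.
\end{multline}
\end{enumerate}
\end{theorem}

Equation \eqref{eq:simple} is Cauchy's momentum balance on the moving domain $\eta(t,Q)$. The test functions need not vanish on the free boundary, so the traction-free condition is included. For $K=0$ the theorem is a statement about the solid alone.

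\subsection*{Limitations and generalizations}
\begin{enumerate}
\item \textbf{Quadratic dissipation.} The statement one would most like to have is Theorem~\ref{thm:simple} with $\Psi=0$. We do not prove it. Without $\Psi$ we cannot exclude concentrations of $J\TT$, and we lose the control of the deformed body that Korn's inequality needs.
\item \textbf{Test functions.} Theorem~\ref{thm:simple} uses spatial test functions, as does \cite{KMT}. We do not know whether the Piola stress is integrable. Such test functions do not see forces between touching parts of the solid. So interpenetration is excluded, but no contact law is identified.
\item \textbf{Exponents and uniqueness.} Theorem~\ref{thm:contact} covers the range of Healey and Kr\"omer \cite{HK}, including its endpoint, and no more. Neither theorem asserts uniqueness.
\end{enumerate}

\section{Strategy -- Overview of the proofs}\label{sec:strategy}

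In both proofs the approximate problem is an ordinary differential equation in a Banach space, with an exact energy identity.

For Theorem~\ref{thm:contact} we penalize the $C^1$-distance to $\A$. This function is only Lipschitz, but it does not increase along admissible directions. The regularization of Lasry and Lions \cite{LL} makes it $C^{1,1}$ and preserves this monotonicity. The variational inequality therefore follows without any bound on the contact force. The force is recovered afterwards by the Hahn--Banach theorem, in the spirit of the static results \cite{PH,Pal}.

For Theorem~\ref{thm:simple} the difficulty is the strong convergence of the approximate deformation gradients $F_\eps$. As in the theory of viscoelastic fluids \cite{LM,Mas}, we measure their oscillation by a defect $y(t,x)$ that vanishes initially. A local energy inequality bounds the oscillation of the strain rate by $y$. The deformation gradients of the solid are rotated by the spin, which the dissipation does not control. But for a weak limit this is harmless in the interior, because Korn's inequality holds pointwise for the defects. The size $N(F)$ changes through $D$ alone, and $D$ has all exponential moments. Along almost every particle we arrive at
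\[
\partial_ty\le C(1+|D|+\lambda)\,y+Ce^{-k\lambda}h_k\qquad\text{for all }k,\lambda\ge 1,
\]
with $h_k$ integrable in time. As in Yudovich's uniqueness argument \cite{Yud}, this forces $y=0$.

Two standard steps are common to both proofs. We let $\eps\to0$ along a sequence, estimate on an arbitrary interval $[0,T]$, and pass to diagonal subsequences without comment. Constants may depend on $T$. We fix an integer $\kappa>2+n/2$, so that $W^{\kappa,2}\subset C^2$.

First, the fluid is approximated by Galerkin's method. Let $V_\eps$ be increasing finite-dimensional spaces of divergence-free fields in $C_c^\infty(\Omega)$, whose union is $C^1$-dense among all such fields. We require $v_\eps(t)\in V_\eps$, $v_\eps(0)\to v_0$ in $L^2$, and
\begin{equation}\label{eq:galerkin}
\rho_f\inner[\Omega]{\partial_tv_\eps+v_\eps\cdot\nabla v_\eps}{\xi}+\nu\inner[\Omega]{\ns v_\eps}{\ns\xi}=\inner[Q]{g_\eps}{\xi\circ\eta_\eps}+\inner[\Omega]{f}{\xi}\quad\text{for }\xi\in V_\eps,
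\end{equation}
where $g_\eps$ is the drag of $(\eta_\eps,v_\eps)$. In both proofs $v_\eps$ will be bounded in $L^\infty(L^2)\cap L^2(W^{1,2}_0)$ and $g_\eps$ in $L^\infty(L^1)$. Then $\inner[\Omega]{v_\eps}{\xi}$ is equicontinuous for each fixed $\xi$. Hence $v_\eps\to v$ in $C_w([0,T];L^2)$ and strongly in $L^2((0,T)\times\Omega)$. If also $\eta_\eps\to\eta$ uniformly and $g_\eps\to g$ in $L^1$, then \eqref{eq:fluid} follows.

Second, we will localize a regularizing term. Let $U$ be a bounded Lipschitz domain and $I$ a bounded interval. Suppose that $u_\eps$ is bounded in $L^2(I\times U)$ and $\sqrt\eps\,u_\eps$ in $L^2(I;W^{\kappa,2}(U))$. Then for smooth $w$ and $0\le\chi\in C_c^\infty(I\times U)$,
\begin{equation}\label{eq:reg}
\liminf_{\eps\to0}\ \eps\int_I(u_\eps,\chi(u_\eps-w))_{W^{\kappa,2}(U)}\,dt\ge0 .
\end{equation}
Indeed, by Leibniz' rule the integrand is at least $-C\norm[W^{\kappa,2}]{u_\eps}(1+\norm[W^{\kappa-1,2}]{u_\eps})$. By interpolation this contributes $O(\eps^{1/(2\kappa)})$.

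\section{Proof of Theorem \ref{thm:contact}}\label{sec:contact}

\subsection{Deformations of bounded energy}
The first lemma is known \cite{HK,MR}. We include the short proof.

\begin{lemma}\label{lem:bounded}
Let $E(\eta)+\norm[Q]{\eta}\le M$. With constants depending only on $M$, we have $\norm[W^{2,q}]{\eta}\le C$ and $J\ge c>0$, and $\eta$ is injective on $\overline Q\cap B_c(x)$ for every $x$. Moreover
\[
\norm[Q]{h\circ\eta}\le C\norm[\R^n]{h},\qquad\norm[W^{1,2}(Q)]{w}^2\le C\big(R(\eta,w)+\norm[Q]{w}^2\big).
\]
\end{lemma}

\begin{proof}
The first bound is clear, and it bounds $F$ in $C^{0,\alpha}$ with $\alpha=1-n/q$. By the cone property, $M\ge c\int_0^{r_0}(J(x)+Cr^\alpha)^{-a}r^{n-1}dr$ for every $x\in\overline Q$. Since $a\alpha\ge n$, this bounds $J(x)$ from below. Two points $x,x'\in\overline Q$ are joined in $\overline Q$ by a curve of length at most $C|x-x'|$. Hence $|\eta(x')-\eta(x)-F(x)(x'-x)|\le C|x'-x|^{1+\alpha}$, which gives local injectivity. The bound on $h\circ\eta$ follows by a finite covering and a change of variables.

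Finally, apply Korn's second inequality to $F^Tw$ and use that $F^{-1}$ is bounded. This gives $\norm[Q]{\nabla w}\le C(R(\eta,w)^{1/2}+\norm[Q]{w}+\norm[Q]{|\nabla^2\eta||w|})$. The last term is at most $C\norm[L^{2q/(q-2)}]{w}$. It can be absorbed by Ehrling's lemma, since $q>n$.
\end{proof}

\begin{lemma}\label{lem:geom}
Let $\eta_j\in\A$ converge in $C^1(\overline Q)$ to a map $\eta$ with $\det\nabla\eta>0$ on $\overline Q$.
\begin{enumerate}
\item[(a)] Let $Q\ni x_j\to x$, $0\le s_j\to0$ and $w_j\to w\in\nabla\eta(x)\I_Q(x)$. Then for large $j$ we have $\eta_j(x_j)+s_jw_j=\eta_j(\tilde x_j)$ with $Q\ni\tilde x_j\to x$.
\item[(b)] $\eta\in\A$. If $x\in Q$, then no other point of $\overline Q$ has the image $\eta(x)$.
\item[(c)] Let $\zeta_j\to\eta$ in $C^1$ with $\zeta_j|_P=\gamma$ and $\zeta_j\notin\A$. Along a subsequence one of two cases occurs. Either $\zeta_j(x_j)=\zeta_j(x_j')$ for points of $Q$ with $x_j\to x$, $x_j'\to x'\neq x$ and $\eta(x)=\eta(x')$. Or $\zeta_j(x_j)\notin\Omega$ with $Q\ni x_j\to x$ and $\eta(x)\in\partial\Omega$. The limit points lie on $\partial Q$.
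\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $s_j>0$. Write $w=\nabla\eta(x)w_0$. The maps $z\mapsto s_j^{-1}(\eta_j(x_j+s_jz)-\eta_j(x_j))$ are defined on a small closed ball around $w_0$, on which $x_j+s_jz\in Q$. They converge there uniformly to $z\mapsto\nabla\eta(x)z$. By Brouwer's degree they attain the value $w_j$ for large $j$.

(b) For $x\in Q$ we have $\I_Q(x)=\R^n$. So by (a), every sequence $y_j\to\eta(x)$ eventually has the form $\eta_j(\tilde x_j)$ with $\tilde x_j\to x$. Taking $y_j=\eta(x)$ shows $\eta(x)\in\Omega$. If $\eta(x')=\eta(x)$ with $x'\ne x$, take $y_j=\eta_j(x_j')$ with $Q\ni x_j'\to x'$. This contradicts the injectivity of $\eta_j$.

(c) For large $j$ the map $\zeta_j$ has positive Jacobian. As in Lemma~\ref{lem:bounded}, it is injective on balls of a fixed radius, because the gradients are equicontinuous. The claim follows by compactness and (b).
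\end{proof}

\subsection{Existence for the penalized problem}
Let $H:=\{u\in W^{\kappa,2}(Q;\R^n):u|_P=0\}$. In this section $u=\eta-\eta_0$ denotes the displacement. The function
\[
d(u):=\min\{1,\dist_{C^1}(\eta_0+u,\A)\}
\]
is bounded on $H$ and Lipschitz, with constant $\Lambda$, say. By the theorem of Lasry and Lions \cite{LL}, which holds for any bounded uniformly continuous function on a Hilbert space,
\[
d_\eps(u):=\sup_{z\in H}\inf_{y\in H}\Big[d(u+z+y)+\frac1{2\eps}\norm[H]{y}^2-\frac1\eps\norm[H]{z}^2\Big]
\]
is differentiable with Lipschitz derivative. Since $d$ is Lipschitz, the supremum and the infimum may be restricted to $\norm[H]{y},\norm[H]{z}\le2\Lambda\eps$. The choices $z=0$ and $y=-z$ show that $\max\{0,d-\Lambda^2\eps/2\}\le d_\eps\le d$. Put $\Pi_\eps:=d_\eps/\eps$.

Choose $b_\eps\in C_c^\infty(Q\setminus P)$ with $b_\eps\to b$ in $L^2$ and $\eps\norm[H]{b_\eps}\to0$. We seek $\eta_\eps=\eta_0+u_\eps$ with $u_\eps(0)=0$, $\partial_tu_\eps(0)=b_\eps$ and
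\begin{multline}\label{eq:approxA}
\inner[Q]{\rho_s\partial_t^2\eta_\eps+g_\eps}{\phi}+\inner{DE(\eta_\eps)+D_2R(\eta_\eps,\partial_t\eta_\eps)+D\Pi_\eps(u_\eps)}{\phi}\\
+(\eps^3\partial_t^2u_\eps+\eps^2\partial_tu_\eps+\eps u_\eps,\phi)_H=0\qquad\text{for all }\phi\in H.
\end{multline}
Together with \eqref{eq:galerkin}, this is an ordinary differential equation in $H\times H\times V_\eps$. As $q>2$, its right-hand side is bounded and Lipschitz on bounded sets on which $J$ is bounded from below, apart from the forcing $f\in L^2_{\rm loc}$. Testing with $(\partial_tu_\eps,v_\eps)$ gives
\begin{multline}\label{eq:enA}
\frac d{dt}\Big(E(\eta_\eps)+\Pi_\eps(u_\eps)+\frac{\rho_s}2\norm[Q]{\partial_t\eta_\eps}^2+\frac{\rho_f}2\norm[\Omega]{v_\eps}^2+\frac{\eps^3}2\norm[H]{\partial_tu_\eps}^2+\frac\eps2\norm[H]{u_\eps}^2\Big)\\
+2R(\eta_\eps,\partial_t\eta_\eps)+\eps^2\norm[H]{\partial_tu_\eps}^2+\nu\norm[\Omega]{\ns v_\eps}^2+\inner[Q]{g_\eps}{\partial_t\eta_\eps-v_\eps\circ\eta_\eps}=\inner[\Omega]{f}{v_\eps}.
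\end{multline}
Since $\Pi_\eps(0)=0$, Gronwall's lemma bounds the energy and the integrated dissipation uniformly in $\eps$. Thus Lemma~\ref{lem:bounded} applies uniformly on $[0,T]$, and the solution is global.

\subsection{Convergence to the full problem}
By \eqref{eq:enA} and Lemma~\ref{lem:bounded}, $\eta_\eps$ is bounded in $L^\infty(W^{2,q})$, $W^{1,\infty}(L^2)$ and $W^{1,2}(W^{1,2})$. It converges weakly-$*$ in these spaces, and strongly in $C([0,T];C^1(\overline Q))$, to some $\eta$ with $J\ge c$. As $d(u_\eps(t))\le C\eps$, Lemma~\ref{lem:geom}(b) gives $\eta(t)\in\A$.

\emph{Step 1: The sign of the penalty.} Fix $\delta>0$ and $t\le T$, and let $\phi\in H$ satisfy \eqref{eq:adm} at time $t$. Suppose $\norm[C^1]{\eta_0+u-\eta(t)}<\delta/3$. Then the almost nearest points $\zeta\in\A$ to $\eta_0+u$ lie within $\delta$ of $\eta(t)$. Comparing with $\zeta+s\phi\in\A$ gives $d(u+s\phi)\le d(u)$ for $0\le s\le\delta$. The definition of $d_\eps$ involves only shifts of size $O(\eps)$. Hence $d_\eps(u_\eps(t)+s\phi)\le d_\eps(u_\eps(t))$, and so
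\begin{equation}\label{eq:sign}
\inner{D\Pi_\eps(u_\eps(t))}{\phi}\le0\qquad\text{for }\eps<\eps_0(\delta,T).
\end{equation}

Now let $Q'\Subset Q\setminus P$. We claim that a single $\delta$ works in \eqref{eq:adm} for all $t\le T$ and all $\phi$ supported in $\overline{Q'}$ with $\norm[C^1]{\phi}\le1$. Otherwise Lemma~\ref{lem:geom}(c) applies to a sequence $\zeta_j=\eta_j+s_j\phi_j$ with $\eta_j\in\A$. The points found there tend to $\partial Q$, near which $\zeta_j=\eta_j$. This contradicts $\eta_j\in\A$. Applying \eqref{eq:sign} to $\pm\phi$ and scaling, we see that for small $\eps$ the penalty term in \eqref{eq:approxA} vanishes for all $\phi\in H$ supported in $\overline{Q'}$.

\emph{Step 2: The velocities.} Let $\phi\in C_c^\infty(Q\setminus P)$. By Step 1, $\rho_s\inner[Q]{\partial_t\eta_\eps}{\phi}+\eps^3(\partial_tu_\eps,\phi)_H$ is bounded in $W^{1,2}(0,T)$. Its second term tends to zero uniformly. Since $\partial_t\eta_\eps=0$ on $P$, it follows that $\partial_t\eta_\eps\to\partial_t\eta$ in $C_w([0,T];L^2)$. By the bound in $L^2(W^{1,2})$, the convergence is strong in $L^2((0,T)\times Q)$. Next, approximate $v$ by continuous functions and use the composition bound of Lemma~\ref{lem:bounded}. This gives $v_\eps\circ\eta_\eps\to v\circ\eta$ and hence $g_\eps\to g$ in $L^2$. So \eqref{eq:fluid} holds. The energy inequality follows from \eqref{eq:enA} by lower semicontinuity, for every $t$.

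\emph{Step 3: The second gradient.} We use Minty's argument, as in \cite{BKS2}. Put $\mathsf H_\eps:=|\nabla^2\eta_\eps|^{q-2}\nabla^2\eta_\eps$. Let $0\le\chi\in C_c^\infty((0,T)\times(Q\setminus P))$ and let $w$ be smooth. Test \eqref{eq:approxA} with $\chi(u_\eps-w)$, and integrate the terms with $\partial_t^2$ by parts in time. The penalty term vanishes. We have $\norm[L^2(H)]{\partial_tu_\eps}\le C\eps^{-1}$ and $\norm[L^\infty(H)]{u_\eps}\le C\eps^{-1/2}$, so the terms with $\eps^3$ and $\eps^2$ tend to zero. The term with $\eps$ is covered by \eqref{eq:reg}. Except for $\chi\mathsf H_\eps:\nabla^2(u_\eps-w)$, every remaining term is a bounded factor times one of $u_\eps-w$, $\nabla(u_\eps-w)$ and $\partial_t(u_\eps-w)$, which converge strongly. Therefore
\[
\limsup_{\eps\to0}\iint\chi\,\mathsf H_\eps:\nabla^2(\eta_\eps-\eta)\le C\Big(\norm[L^2]{\partial_t(u-w)}+\sum_{i=0}^2\norm[L^q]{\nabla^i(u-w)}\Big),
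\]
with norms taken over $\supp\chi$ and $C$ independent of $w$. Taking mollifications of $u$ for $w$ makes the right-hand side arbitrarily small. The map $G\mapsto|G|^{q-2}G$ is uniformly monotone, so $\nabla^2\eta_\eps\to\nabla^2\eta$ in $L^q_{\rm loc}((0,T)\times(Q\setminus P))$. On $P$ both equal $\nabla^2\eta_0$ a.e. Thus $\mathsf H_\eps\wto|\nabla^2\eta|^{q-2}\nabla^2\eta$ in $L^{q'}((0,T)\times Q)$.

Finally, test \eqref{eq:approxA} with an admissible $\phi$ and use \eqref{eq:sign}. All other terms converge, and we obtain $\LL(\phi)\ge0$. This proves (i) and (ii).

\subsection{The contact force}
By uniform local injectivity, $\Gamma$ is locally compact and $[\phi]\in C_c(\Gamma;\R^n)$ for $\phi\in\D_0$. The cones $\I(z)$ are open and convex and have an open graph. A partition of unity gives a smooth field $\psi$ with $\psi(t,x)\in\I_\eta(t,x)$ on $[0,\infty)\times\overline Q$. Let $\chi\ge0$ be a smooth function on $\overline Q$ whose zero set is $P$. Every $z\in\Gamma$ involves a point outside $P$, so $[\chi\psi](z)\in\I(z)$. Consider the convex cone
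\[
\D_+:=\{\phi+\theta\chi\psi:\ \phi\in\D_0,\ 0\le\theta\in C_c^\infty([0,\infty))\}\subset\D.
\]

\begin{lemma}\label{lem:positive}
If $\Phi\in\D_+$ and $[\Phi](z)\in\overline{\I(z)}$ for all $z\in\Gamma$, then $\LL(\Phi)\ge0$.
\end{lemma}

\begin{proof}
Write $\Phi=\phi+\theta\chi\psi$. Add to $\theta$ an arbitrarily small nonnegative function that is positive on the time supports of $\phi$ and $\theta$. We may thus assume that $\theta>0$ on the time support of $\phi$, and that $[\Phi](z)\in\I(z)$ whenever $\theta(t)>0$. By (ii) it suffices to show that $\Phi$ is then admissible.

If it is not, there are $t_j\to t$, $s_j\downarrow0$ and $\A\ni\eta_j\to\eta(t)$ with $\zeta_j:=\eta_j+s_j\Phi(t_j)\notin\A$. Take $x_j\to x$, and possibly $x_j'\to x'$, from Lemma~\ref{lem:geom}(c).

Suppose first that $\theta(t)=0$ or that the limiting contact is permanent. Then $\phi(t_j)$ vanishes at $x_j$ and $x_j'$ for large $j$. Apply Lemma~\ref{lem:geom}(a) with step size $s_j\theta(t_j)\chi(x_j)$ and direction $\psi(t_j,x_j)$. It gives $\zeta_j(x_j)=\eta_j(\tilde x_j)$ with $Q\ni\tilde x_j\to x$, and likewise for $x_j'$. This contradicts $\eta_j\in\A$.

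Otherwise the contact is a point $z\in\Gamma$ with $[\Phi](z)\in\I(z)$. For a self-contact write $[\Phi](z)=w-w'$ with $w\in\I_\eta(t,x)$ and $w'\in\I_\eta(t,x')$. From $\zeta_j(x_j)=\zeta_j(x_j')$ we get
\[
\eta_j(x_j')+s_jw'=\eta_j(x_j)+s_j\big(\Phi(t_j,x_j)-\Phi(t_j,x_j')+w'\big).
\]
The bracket tends to $w$. By Lemma~\ref{lem:geom}(a), $\eta_j$ takes this value both near $x'$ and near $x$, which is impossible. For a wall contact write $\Phi(t,x)=w+w'$ with $w\in\I_\eta(t,x)$ and $w'\in\I_\Omega(\eta(t,x))$. By Lemma~\ref{lem:geom}(a), $\zeta_j(x_j)-s_jw'\in\eta_j(Q)\subset\Omega$. Hence $\zeta_j(x_j)\in\Omega$, again a contradiction.
\end{proof}

For $h\in C_c(\Gamma;\R^n)$ define
\[
\mathfrak p(h):=\inf\{\LL(\Phi):\ \Phi\in\D_+,\ [\Phi](z)-h(z)\in\overline{\I(z)}\text{ for all }z\in\Gamma\}.
\]
On a compact set $\Gamma'\subset\Gamma$, the cone $\I(z)$ contains a ball of fixed radius around $[\chi\psi](z)$. Hence $\mathfrak p(h)\le C_{\Gamma'}\norm[\infty]{h}$ for $h$ supported in $\Gamma'$. Lemma~\ref{lem:positive} gives $\mathfrak p(0)=0$ and $\mathfrak p(h)\ge-\mathfrak p(-h)$. So $\mathfrak p$ is finite and sublinear. By the Hahn--Banach theorem there is a linear functional $\ell\le\mathfrak p$. By the bound on $\mathfrak p$, it is a vector-valued Radon measure $\mathbf n\sigma$ with $|\mathbf n|=1$.

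For $\phi\in\D_0$ we have $\ell(\pm[\phi])\le\pm\LL(\phi)$, and therefore $\ell([\phi])=\LL(\phi)$. If $h(z)\in\overline{\I(z)}$ for all $z$, then $\ell(-h)\le\LL(0)=0$. Apply this to $h=\varphi w$, where $w\in\mathbb Q^n$ and $\varphi\ge0$ is supported in the open set $\{z:w\in\I(z)\}$. We find $\mathbf n\cdot w\ge0$ $\sigma$-a.e.\ on that set. This proves (iii) and completes the proof of Theorem~\ref{thm:contact}.\qed

\section{Proof of Theorem \ref{thm:simple}}\label{sec:simple}

\subsection{Existence for the regularized problem}
In this section $u$ is the spatial velocity of the solid. Let $H:=W_0^{\kappa,2}(\Omega';\R^n)$, with functions extended by zero. By Lemma~\ref{lem:geom}(b), $\eta_0(Q)\subset\Omega'$. Choose $u_{0,\eps}\in C_c^\infty(\eta_0(Q))$ with $u_{0,\eps}\circ\eta_0\to b$ in $L^2$. Let $\delta>0$ satisfy $\delta\norm[H]{u_{0,\eps}}^2\le\eps$. We couple \eqref{eq:galerkin} with $\partial_t\eta=u\circ\eta$, $\eta(0)=\eta_0$, $u(0)=u_{0,\eps}$ and
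\begin{multline}\label{eq:approxB}
(\delta\partial_tu+\eps u,\psi)_H+\int_Q\big(\rho_s(\partial_tu+u\cdot\nabla u)\circ\eta+g\big)\cdot\psi\circ\eta\\
+J\,\TT(F,D):(\nabla\psi)\circ\eta\,dx=0\qquad\text{for all }\psi\in H.
\end{multline}
Here $L=(\nabla u)\circ\eta$ and $D=(\ns u)\circ\eta$. The bilinear form acting on $\partial_tu$ is coercive on $H$, and $H\subset C^2(\R^n)$. So this is a locally Lipschitz ordinary differential equation for $(\eta,u,v)$ in the subset $\{J>0\}$ of $C^1(\overline Q)\times H\times V_\eps$. The flow of $u$ is a diffeomorphism that fixes every point outside $\Omega'$. Hence $\eta(t)\in\A$ and $\eta(t,Q)\subset\Omega'$.

Testing with $(u,v)$ gives \eqref{eq:energy} as an equality for the approximate data, with $\frac\delta2\norm[H]{u}^2$ added to the energy and $\eps\norm[H]{u}^2$ to the dissipation. In particular $\eps\int_0^T\norm[H]{u}^2dt\le C$. This bounds $F$ and $F^{-1}$ in $L^\infty$ by a constant $C_\eps$ independent of $\delta$, and the solution is global.

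To fix $\delta$, we test \eqref{eq:approxB} with $\partial_tu$. We have $J\TT=\partial_DG$ for
\[
G(F,D):=DW(F)F^T:D+4|F^TDF|^2+J\Psi(|D|),
\]
and $G\ge-C_\eps$ along the solution. Moreover
\[
\int_QJ\TT:(\nabla\partial_tu)\circ\eta=\frac d{dt}\int_QG-\int_Q\partial_FG:LF-\int_QJ\TT:(u\cdot\nabla\ns u)\circ\eta .
\]
The last two integrals are bounded by $C_\eps(1+\norm[H]{u}^2)(1+\int_QJ\,\Sv:D)$. The convective term and the drag are absorbed by $\rho_s\norm[Q]{(\partial_tu)\circ\eta}^2$, up to $C_\eps(1+\norm[H]{u}^2)$. Hence
\[
\delta\norm[H]{\partial_tu}^2+\frac d{dt}\Big(\frac\eps2\norm[H]{u}^2+\int_QG\Big)\le C_\eps\big(1+\norm[H]{u}^2\big)\Big(1+\int_QJ\,\Sv:D\Big).
\]
The last factor is bounded in $L^1(0,T)$. By Gronwall's lemma, $\delta\int_0^T\norm[H]{\partial_tu}^2dt\le C(\eps,T)$ uniformly in $\delta$. We can therefore choose $\delta=\delta(\eps)$ with
\begin{equation}\label{eq:delta}
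\norm[L^2(0,1/\eps;H)]{\delta\partial_tu}\le\eps .
\end{equation}
The resulting solution, and all quantities derived from it, carry the index $\eps$. For instance $N_\eps=N(F_\eps)$ and $\Sv_\eps=\Sv(D_\eps)$.

\subsection{Uniform estimates}
Since $\partial_tF=LF$, we have
\begin{equation}\label{eq:N}
|\partial_tN_\eps|\le2|D_\eps|N_\eps,\qquad N_\eps^{-n/2}\le J_\eps\le N_\eps^{n/2}.
\end{equation}
Only the symmetric part of $L_\eps$ enters here. Let $d(x):=\dist(x,\partial Q)$.

\begin{lemma}\label{lem:apriori}
The following hold uniformly in $\eps$, for all $p<\infty$, $m>n$ and $Q'\Subset Q$.
\begin{enumerate}
\item[(a)] $N_\eps^*:=\sup_{t\le T}N_\eps$ is bounded in $L^p(Q)$, and $e^{|D_\eps|}$ is bounded in $L^p((0,T)\times Q)$.
\item[(b)] With $\beta=\frac m{m-n}$, we have $B_{cr^\beta}(\eta_\eps(t,x))\subset\eta_\eps(t,B_r(x))$ for $t\le T$ and $0<r\le d(x)$.
\item[(c)] $\partial_t\eta_\eps$ is bounded in $L^p((0,T)\times Q)$, and $L_\eps$ is bounded in $L^p((0,T)\times Q')$.
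\end{enumerate}
\end{lemma}

By (a) and H\"older's inequality, we can change variables at each time with an arbitrarily small loss of integrability. That is, for $1\le p<\tilde p$,
\begin{equation}\label{eq:transfer}
\norm[L^p(Q)]{h\circ\eta_\eps}\le C\norm[L^{\tilde p}(\eta_\eps(Q))]{h},\qquad\norm[L^p(\eta_\eps(Q))]{h}\le C\norm[L^{\tilde p}(Q)]{h\circ\eta_\eps}.
\end{equation}

\begin{proof}
We drop the index $\eps$.

(a) As $\Psi(|D|)\le\Sv:D$, the energy estimate and \eqref{eq:Psi} bound $\iint Je^{p|D|}$ for every $p$. By \eqref{eq:N}, $N^*\le C\exp(2\int_0^T|D|\,dt)$. Jensen's inequality and $J\ge(N^*)^{-n/2}$ give
\[
(N^*)^{p-n/2}\le C\int_0^TJe^{2pT|D|}\,dt.
\]
This proves the first claim. The second follows from $e^{p|D|}\le Je^{2p|D|}+J^{-1}$.

(b) Let $r<d(x)$, and let $\varrho$ be the distance from $\eta(x)$ to $\eta(\partial B_r(x))$. Then $B_\varrho(\eta(x))\subset\eta(B_r(x))$. By (a), $\nabla(\eta^{-1})$ is bounded in $L^m(\eta(Q))$. Morrey's inequality on $B_\varrho(\eta(x))$ gives $r\le C\varrho^{1-n/m}$. The case $r=d(x)$ follows by a limit.

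(c) The domain $\eta(Q)$ need not be uniformly Lipschitz, so we apply Korn's inequality only on balls. Fix $t$ and a large $m$. Put $\varrho(x):=c\,d(x)^\beta$ and $B^x:=B_{\varrho(x)}(\eta(x))\subset\eta(Q)$, and let $\Lambda:=1+\norm[L^m(\eta(Q))]{\ns u}$. With a mollifier $\varphi$ supported in the unit ball, define
\[
\bar u(x):=\int u(\eta(x)+\varrho(x)z)\varphi(z)\,dz,\qquad\omega(x):=\int\nabla u(\eta(x)+\varrho(x)z)\varphi(z)\,dz.
\]
Korn's inequality on $B^x$ gives $\norm[L^m(B^x)]{\nabla u-\omega(x)}\le C\Lambda$. We differentiate in $x$, and in the case of $\omega$ we integrate by parts in $z$. Using also Morrey's inequality, we obtain
\begin{gather*}
d\,|\nabla\omega|\le C(1+|F|)\,d\,\varrho^{-1-n/m}\Lambda\le C(1+|F|)\,d^{-\frac{2n}{m-n}}\Lambda,\\
|\nabla\bar u|+|u\circ\eta-\bar u|\le C(1+|F|)\big(|\omega|+d^{-\frac n{m-n}}\Lambda\big).
\end{gather*}
On a fixed ball $Q_0\Subset Q$, both $\bar u$ and $\omega$ are bounded by $C\norm[L^1(\eta(Q))]{u}$. This is at most $C\norm[Q]{J}\norm[Q]{\partial_t\eta}\le C$. On the Lipschitz domain $Q$ the weighted Poincar\'e inequality
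\[
\norm[L^p(Q)]{h}\le C\big(\norm[L^p(Q)]{d\,\nabla h}+\norm[L^p(Q_0)]{h}\big)
\]
holds \cite{BS}. Choose $m$ so large that $d^{-2n/(m-n)}\in L^{4p}(Q)$. We get first $\norm[L^{2p}]{\omega}\le C\Lambda$, then $\norm[L^p]{\bar u}\le C\Lambda$, and finally $\norm[L^p]{\partial_t\eta}\le C\Lambda$. By (a) and \eqref{eq:transfer}, $\Lambda$ is bounded in $L^p(0,T)$.

For the last claim, note that $\eta(Q')$ is covered by a bounded number of balls $B^x$ with radii bounded from below. Apply Korn's inequality on each of them and use \eqref{eq:transfer}.
\end{proof}

By \eqref{eq:growth} and \eqref{eq:transfer}, $g_\eps$ is bounded in $L^\infty(0,T;L^{3/2}(Q))$, and $\TT_0(F_\eps,D_\eps)$ is bounded in every $L^p$. Since $|\Sv(D)|\le\Psi'(\lambda)+\lambda^{-1}\Sv(D):D$ for all $\lambda>0$, the stress $J_\eps\TT_\eps$ is equi-integrable on $(0,T)\times Q$.

\subsection{Convergence to the full problem}
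By Lemma~\ref{lem:apriori}, $\eta_\eps\to\eta$ uniformly on $[0,T]\times\overline Q$. For every $t$ and $p$ we have $F_\eps(t)\wto F(t)$ in $L^p$, and $J_\eps(t)\wto J(t)$ by weak continuity of the determinant. Let $G_*$ be the weak limit of $(N_\eps^*)^{n/2}$. By convexity, $|F|\le G_*$ and $J\ge1/G_*$. Hence
\begin{equation}\label{eq:Nstar}
N(F(t,x))\le N_*(x)\quad\text{a.e., with $N_*\in L^p(Q)$ for all }p.
\end{equation}
Lemma~\ref{lem:apriori}(b) gives $|\eta_\eps(t,x)-\eta_\eps(t,x')|\ge c\min\{|x-x'|,d(x)\}^\beta$. So $\eta(t)$ is injective on $Q$, and it is a homeomorphism by invariance of domain. The change of variables formula, and with it \eqref{eq:transfer}, holds for $\eta$ as well. Approximation by continuous functions then shows
\begin{equation}\label{eq:compose}
h_\eps\to h\text{ in }L^{\tilde p}((0,T)\times\R^n)\quad\Longrightarrow\quad h_\eps\circ\eta_\eps\to h\circ\eta\text{ in }L^p((0,T)\times Q)
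\end{equation}
for $p<\tilde p$.

Let $(t_0,x_0)\in(0,T)\times Q$. By Lemma~\ref{lem:apriori}(b) there are $Q'\Subset Q$ and a cylinder $Z=I\times B$ around $(t_0,\eta(t_0,x_0))$ with the following property. For $t\in I$ and small $\eps$, the doubled ball $2B$ lies in $\eta_\eps(t,Q')$ and in $\eta(t,Q')$. The same argument at a fixed time shows $\eta(t,Q)\subset\Omega'$. On $Z$ we use the spatial quantities
\[
\rho_\eps:=\frac{\rho_s}{J_\eps}\circ\eta_\eps^{-1},\quad\tilde g_\eps:=\frac{g_\eps}{J_\eps}\circ\eta_\eps^{-1},\quad\tilde\TT_{0,\eps}:=\TT_0(F_\eps,D_\eps)\circ\eta_\eps^{-1},\quad\tilde\Sv_\eps:=\Sv(\ns u_\eps),
\]
and $\tilde\TT_\eps:=\tilde\TT_{0,\eps}+\tilde\Sv_\eps$. Along a subsequence, $\tilde g_\eps\wto\bar g$ in $L^{3/2}(Z)$ and $\tilde\Sv_\eps\wto\bar\Sv$ in $L^1(Z)$. For all $p$, $\tilde\TT_{0,\eps}\wto\bar\TT_0$ in $L^p(Z)$ and $u_\eps\wto u$ in $L^p(I;W^{1,p}(B))$. We put $\bar\TT:=\bar\TT_0+\bar\Sv$. Countably many such cylinders cover the moving body.

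\emph{Step 1: The velocity.} We argue as for inhomogeneous fluids \cite{Lions}. For $\psi\in C_c^\infty(B)$, the function $\int_B\rho_\eps\psi=\rho_s\int_Q\psi\circ\eta_\eps$ converges uniformly in $t$. Thus $\rho_\eps\wto\rho:=(\rho_s/J)\circ\eta^{-1}$. By \eqref{eq:approxB}, \eqref{eq:delta} and the equi-integrability of the stress, $\int_B\rho_\eps u_\eps\cdot\psi$ is equicontinuous in $t$. Both $\rho_\eps$ and $\rho_\eps u_\eps$ are bounded in $L^\infty(I;L^{3/2}(B))$. So they converge strongly in $C(\overline I;W^{1,p}(B)^*)$ for $p>n$. It follows that $\rho_\eps u_\eps\wto\rho u$ and $\int_Z\rho_\eps|u_\eps|^2\to\int_Z\rho|u|^2$. Hence $\int_Z\rho_\eps|u_\eps-u|^2\to0$. Since $1/\rho_\eps$ is bounded in $L^1$, we get $u_\eps\to u$ in $L^1(Z)$, and thus in every $L^p(Z)$.

By \eqref{eq:compose} and Lemma~\ref{lem:apriori}(c),
\begin{equation}\label{eq:velocity}
\partial_t\eta_\eps\to\partial_t\eta=u\circ\eta\qquad\text{in }L^p((0,T)\times Q)\text{ for all }p.
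\end{equation}
The chain rule, justified by mollifying $u$ and using \eqref{eq:transfer}, gives $L=\partial_tF\,F^{-1}=(\nabla u)\circ\eta$. Moreover $\partial_tF$ and $L$ belong to $L^p((0,T)\times Q')$ for all $p$.

\emph{Step 2: A local energy inequality.}

\begin{lemma}\label{lem:divcurl}
For $0\le\chi\in C_c^\infty(Z)$ we have $\limsup_{\eps\to0}\int_Z\chi\,\tilde\TT_{0,\eps}:\ns(u_\eps-u)\le0$.
\end{lemma}

\begin{proof}
Let $\Psi^*$ be the convex conjugate of $\Psi$, so that $\Sv:D=\Psi(|D|)+\Psi^*(|\Sv|)$. By lower semicontinuity, $\Psi(|\ns u|)$ and $\Psi^*(|\bar\Sv|)$ lie in $L^1(Z)$. By Young's inequality,
\begin{equation}\label{eq:lsc}
\liminf_{\eps\to0}\int_Z\chi\,\tilde\Sv_\eps:\ns u_\eps\ge\int_Z\chi\big(\Psi(|\ns u|)+\Psi^*(|\bar\Sv|)\big)\ge\int_Z\chi\,\bar\Sv:\ns u .
\end{equation}

Next we bound $u_\eps$ in the same Orlicz class. Convolve the identity $\Delta u_\eps=2\diver\ns u_\eps-\nabla\tr\ns u_\eps$ with the Newtonian kernel, cut off at a small radius $r$. On $B$ this gives
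\[
|u_\eps|\le C_r\norm[L^1(2B)]{u_\eps}+k_r*|\ns u_\eps|,
\]
where $k_r\ge0$ is supported in $B_r$ and $\norm[L^1]{k_r}\to0$ as $r\to0$. By Jensen's inequality, for every $\lambda\geq2$ we obtain
\[
|u_\eps|\le C_\lambda+\lambda^{-1}h_{\eps,\lambda}\quad\text{on }Z,\qquad\int_Z\Psi(h_{\eps,\lambda})\le C,
\]
with $C$ independent of $\eps$ and $\lambda$. In particular $\Psi(|u|)\in L^1(Z)$, by Fatou's lemma. Also
\[
|\tilde\Sv_\eps||u_\eps|\le C_\lambda|\tilde\Sv_\eps|+\lambda^{-1}\big(\Psi^*(|\tilde\Sv_\eps|)+\Psi(h_{\eps,\lambda})\big),
\]
so this product is equi-integrable. By Egorov's theorem, $\tilde\TT_\eps u_\eps\wto\bar\TT u$ in $L^1(Z)$.

Now test \eqref{eq:approxB} with $\chi(u_\eps-w)$, where $w$ is smooth. With $\mathrm D_t^\eps:=\partial_t+u_\eps\cdot\nabla$, conservation of mass turns the inertial term into
\[
\int_Z\rho_\eps\Big(\chi\,\mathrm D^\eps_tw\cdot(u_\eps-w)-\tfrac12|u_\eps-w|^2\,\mathrm D^\eps_t\chi\Big).
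\]
The term with $\delta$ is $O(\sqrt\eps)$ by \eqref{eq:delta}, and the term with $\eps$ is covered by \eqref{eq:reg}. With $\mathrm D_t:=\partial_t+u\cdot\nabla$ we obtain
\begin{multline}\label{eq:relative}
\limsup_{\eps\to0}\int_Z\chi\,\tilde\TT_\eps:\ns u_\eps\le\int_Z\chi\,\bar\TT:\ns w-\bar\TT(u-w)\cdot\nabla\chi\\
+\frac\rho2|u-w|^2\,\mathrm D_t\chi-\chi(\rho\,\mathrm D_tw+\bar g)\cdot(u-w).
\end{multline}

We would like to take $w=u$, but $\partial_tu$ is not a function. Following Landes \cite{Lan}, put
\[
u_\tau(t):=\frac1\tau\int_{\inf I}^te^{(s-t)/\tau}u(s)\,ds,\qquad\text{so that}\quad\partial_tu_\tau=\frac{u-u_\tau}\tau.
\]
Let $w$ be a space-time mollification of $u_\tau$. We remove the mollification first and then let $\tau\to0$. Both operations are convolutions with probability kernels. So on $\supp\chi$, the functions $\Psi(|w|)$ and $\Psi(|\ns w|)$ are dominated by the same convolutions of $\Psi(|u|)$ and $\Psi(|\ns u|)$, and these converge in $L^1$. By Young's inequality and Vitali's theorem, the terms with $\bar\Sv$ converge in both limits. The other terms converge by H\"older's inequality, except for $-\chi\rho\,\partial_tu_\tau\cdot(u-u_\tau)$ in the second limit. This term is nonpositive and can be dropped. Thus the left-hand side of \eqref{eq:relative} is at most $\int_Z\chi\bar\TT:\ns u$. Subtracting \eqref{eq:lsc} proves the lemma.
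\end{proof}

\emph{Step 3: Pointwise inequalities for the defects.} From now on a bar over a sequence in the variables $(t,x)$ denotes its weak limit in $L^2((0,T)\times Q')$, for all $Q'\Subset Q$. We need only countably many such limits, and they exist along a subsequence by Lemma~\ref{lem:apriori} and \eqref{eq:Nstar}. We claim that almost everywhere
\begin{gather}
\overline{J_\eps\big(\TT_0(F_\eps,D_\eps)-\TT_0(F,D)\big):(D_\eps-D)}\le0,\label{eq:mono}\\
\overline{J_\eps|L_\eps-L|^2}\le2\,\overline{J_\eps|D_\eps-D|^2}.\label{eq:korn}
\end{gather}

For \eqref{eq:mono}, subtract the fixed function $\TT_0(F,D)\circ\eta^{-1}\in L^p(Z)$ from $\tilde\TT_{0,\eps}$ in Lemma~\ref{lem:divcurl}. This does not change the limit. Now substitute $y=\eta_\eps(t,x)$. By \eqref{eq:compose}, the fixed spatial functions composed with $\eta_\eps$ converge strongly to $\TT_0(F,D)$ and $D$. So the left-hand side of \eqref{eq:mono} has a nonpositive integral against $\chi\circ\eta$. Since $\chi$ is arbitrary and $\eta(t)$ is a homeomorphism, \eqref{eq:mono} follows.

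For \eqref{eq:korn}, apply Korn's first inequality to $\chi(u_\eps-u)$. By Step 1,
\[
\limsup_{\eps\to0}\int_Z\chi^2\big(|\nabla(u_\eps-u)|^2-2|\ns(u_\eps-u)|^2\big)\le0.
\]
The same substitution gives \eqref{eq:korn}.

\emph{Step 4: Strong convergence of the deformation gradient.}

\begin{proposition}\label{prop:strong}
$F_\eps\to F$ and $D_\eps\to D$ in measure on $(0,T)\times Q$.
\end{proposition}

\begin{proof}
Fix an integer $M$ and $Q'\Subset Q$, and work on $Q_M:=\{x\in Q':N_*(x)\le M-1\}$. These sets exhaust $Q$ up to a null set. On $Q_M$, the matrix $F$ stays in a compact subset of $GL_+(n)$. Choose $c_M>0$ such that every matrix within distance $c_M$ of this subset lies in $GL_+(n)$ and has $N\le M$. For a large integer $m$ define
\[
\Theta_\eps:=\min\{|F_\eps-F|,c_M\}^2+(N_\eps-M)_+^m,\qquad y:=\overline{\Theta_\eps},\qquad z:=\overline{\Theta_\eps|D_\eps|^2}.
\]
Where $|F_\eps-F|<c_M$, we have $N_\eps\le M$ and $\Theta_\eps=|F_\eps-F|^2$. Elsewhere $\Theta_\eps\ge cN_\eps^m$. In the first region we use that $\TT_0$ is locally Lipschitz, and in the second we use \eqref{eq:growth}. For $m$ large enough this gives
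\begin{equation}\label{eq:Theta}
N_\eps J_\eps|\TT_0(F_\eps,D)-\TT_0(F,D)|\le C(1+|D|)\Theta_\eps^{1/2},\qquad J_\eps\le C(N_\eps^{-2}+\Theta_\eps).
\end{equation}
Here and below $C$ may depend on $M$ and $m$. On the other hand,
\[
J_\eps\big(\TT_0(F_\eps,D_\eps)-\TT_0(F_\eps,D)\big):(D_\eps-D)=8|F_\eps^T(D_\eps-D)F_\eps|^2\ge8N_\eps^{-2}|D_\eps-D|^2 .
\]
Combining this with \eqref{eq:mono}, \eqref{eq:Theta} and Young's inequality, we find
\begin{equation}\label{eq:Ddefect}
\overline{N_\eps^{-2}|D_\eps-D|^2}\le C(1+|D|)^2y .
\end{equation}
By \eqref{eq:korn} and the second inequality in \eqref{eq:Theta},
\begin{equation}\label{eq:Ldefect}
\overline{J_\eps|L_\eps-L|^2}\le C\big((1+|D|)^2y+z\big).
\end{equation}

For a.e.\ $x\in Q_M$ the function $\Theta_\eps(\cdot,x)$ is absolutely continuous and vanishes at $t=0$. We differentiate its first term, using
\[
\partial_t(F_\eps-F)=L(F_\eps-F)+(L_\eps-L)F_\eps .
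\]
This contributes only where $|F_\eps-F|<c_M$, and there $F_\eps$ and $1/J_\eps$ are bounded. For the second term we use \eqref{eq:N}. The result is
\[
\partial_t\Theta_\eps\le C(|D|+|D_\eps|)\Theta_\eps+C\,\Theta_\eps^{1/2}J_\eps^{1/2}|L_\eps-L| .
\]
Integrate in time and pass to weak limits. The Cauchy--Schwarz inequality for weak limits and \eqref{eq:Ldefect} give
\begin{equation}\label{eq:gronwall}
y(t,x)\le C\int_0^t(1+|D|)\,y+\sqrt{yz}\;ds\qquad\text{for a.e.\ }(t,x)\in(0,T)\times Q_M .
\end{equation}

Fix $k>CT$, with $C$ the constant in \eqref{eq:gronwall}. By Lemma~\ref{lem:apriori}(a), the limit $h_k:=\overline{\Theta_\eps|D_\eps|^2e^{k|D_\eps|}}$ exists in $L^2$. Splitting at $|D_\eps|=\lambda\in\mathbb N$ gives $z\le\lambda^2y+e^{-k\lambda}h_k$, and hence
\[
\sqrt{yz}\le(\lambda+1)\,y+e^{-k\lambda}h_k.
\]
For a.e.\ $x$, the functions $y$, $D$ and $h_k$ belong to $L^2(0,T)$. Gronwall's lemma at such an $x$ yields
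\[
y(t,x)\le Ce^{(CT-k)\lambda}\exp\Big(C\int_0^T(2+|D|)\,ds\Big)\int_0^Th_k\,ds .
\]
Letting $\lambda\to\infty$ gives $y=0$. Thus $\Theta_\eps\to0$ in $L^1((0,T)\times Q_M)$, and $F_\eps\to F$ in measure. By \eqref{eq:Ddefect}, also $D_\eps\to D$ in measure.
\end{proof}

\emph{Step 5: Conclusion.} By Proposition~\ref{prop:strong}, equi-integrability and Vitali's theorem,
\[
J_\eps\TT(F_\eps,D_\eps)\to J\,\TT(F,D)\qquad\text{in }L^1((0,T)\times Q).
\]
By \eqref{eq:compose} and \eqref{eq:velocity}, also $g_\eps\to g$ in $L^1$, so $v$ solves the fluid equation. Now take $\psi\in C_c^\infty([0,\infty)\times\Omega')$ in \eqref{eq:approxB}. The inertial term equals $\rho_s\partial_t^2\eta_\eps\cdot\psi\circ\eta_\eps$, and we integrate it by parts in time. It then converges by \eqref{eq:velocity}. The regularizing terms are $O(\sqrt\eps)$. This proves \eqref{eq:simple}.

Along a subsequence, $F_\eps$, $D_\eps$, $\partial_t\eta_\eps$ and $v_\eps\circ\eta_\eps$ converge almost everywhere. So \eqref{eq:energy} follows for a.e.\ $t$ from Fatou's lemma and weak lower semicontinuity. The properties in (i) were established along the way. The proof of Theorem~\ref{thm:simple} is complete.\qed

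\begin{thebibliography}{99}
\bibitem{Ball} J.~M. Ball, Some open problems in elasticity, in: \emph{Geometry, Mechanics, and Dynamics}, Springer, 2002, 3--59.
\bibitem{BKK} B.~Bene\v{s}ov\'a, M.~Kampschulte, M.~Kru\v{z}\'{\i}k, On the passage from nonlinear to linearized viscoelastodynamics, arXiv:2603.02988.
\bibitem{BKS} B.~Bene\v{s}ov\'a, M.~Kampschulte, S.~Schwarzacher, Variational methods for fluid-structure interaction and porous media, preprint (2021); \emph{Nonlinear Anal. Real World Appl.} 71 (2023), 103819.
\bibitem{BKS2} B.~Bene\v{s}ov\'a, M.~Kampschulte, S.~Schwarzacher, A variational approach to hyperbolic evolutions and fluid-structure interactions, \emph{J. Eur. Math. Soc.} 26 (2024).
\bibitem{BS} H.~P. Boas, E.~J. Straube, Integral inequalities of Hardy and Poincar\'e type, \emph{Proc. Amer. Math. Soc.} 103 (1988), 172--176.
\bibitem{CGK1} A.~\v{C}e\v{s}\'{\i}k, G.~Gravina, M.~Kampschulte, Inertial evolution of non-linear viscoelastic solids in the face of (self-)collision, arXiv:2212.00705.
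\bibitem{CGK2} A.~\v{C}e\v{s}\'{\i}k, G.~Gravina, M.~Kampschulte, Inertial (self-)collisions of viscoelastic solids with Lipschitz boundaries, arXiv:2312.00431.
\bibitem{Dem} S.~Demoulini, Weak solutions for a class of nonlinear systems of viscoelasticity, \emph{Arch. Ration. Mech. Anal.} 155 (2000), 299--334.
\bibitem{FD} G.~Friesecke, G.~Dolzmann, Implicit time discretization and global existence for a quasi-linear evolution equation with nonconvex energy, \emph{SIAM J. Math. Anal.} 28 (1997), 363--380.
\bibitem{HK} T.~J. Healey, S.~Kr\"omer, Injective weak solutions in second-gradient nonlinear elasticity, \emph{ESAIM Control Optim. Calc. Var.} 15 (2009), 863--871.
\bibitem{KMT} M.~Kampschulte, B.~Muha, S.~Trifunovi\'c, Global weak solutions to a 3D/3D fluid-structure interaction problem including possible contacts, arXiv:2304.11809.
\bibitem{KR} S.~Kr\"omer, T.~Roub\'{\i}\v{c}ek, Quasistatic viscoelasticity with self-contact at large strains, arXiv:1904.02423.
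\bibitem{Lan} R.~Landes, On the existence of weak solutions for quasilinear parabolic initial-boundary value problems, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 89 (1981), 217--237.
\bibitem{LL} J.-M. Lasry, P.-L. Lions, A remark on regularization in Hilbert spaces, \emph{Israel J. Math.} 55 (1986), 257--266.
\bibitem{LMu} M.~Lewicka, P.~B. Mucha, A local existence result for a system of viscoelasticity with physical viscosity, \emph{Evol. Equ. Control Theory} 2 (2013), 337--353.
\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics}, Vol.~1, Oxford University Press, 1996.
\bibitem{LM} P.-L. Lions, N.~Masmoudi, Global solutions for some Oldroyd models of non-Newtonian flows, \emph{Chinese Ann. Math. Ser. B} 21 (2000), 131--146.
\bibitem{Mam} A.~E. Mamontov, On the global solvability of the multidimensional Navier--Stokes equations of a nonlinearly viscous fluid I, II, \emph{Siberian Math. J.} 40 (1999), 351--362 and 541--555.
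\bibitem{Mas} N.~Masmoudi, Global existence of weak solutions to the FENE dumbbell model of polymeric flows, \emph{Invent. Math.} 191 (2013), 427--500.
\bibitem{MR} A.~Mielke, T.~Roub\'{\i}\v{c}ek, Thermoviscoelasticity in Kelvin--Voigt rheology at large strains, \emph{Arch. Ration. Mech. Anal.} 238 (2020), 1--45.
\bibitem{Pal} A.~Z. Palmer, Variations of deformations with self-contact on Lipschitz domains, \emph{Set-Valued Var. Anal.} 27 (2019).
\bibitem{PH} A.~Z. Palmer, T.~J. Healey, Injectivity and self-contact in second-gradient nonlinear elasticity, \emph{Calc. Var. Partial Differential Equations} 56 (2017), 114.
\bibitem{Yud} V.~I. Yudovich, Non-stationary flow of an ideal incompressible liquid, \emph{USSR Comput. Math. Math. Phys.} 3 (1963), 1407--1456.
\end{thebibliography}

\end{document}
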